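\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{{\cal H}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\itm}[1]{\medskip\noindent{\bf #1}\,\,}
\newcommand{\proof}{\noindent{\bf Proof.}\,\,}
\newcommand{\qed}{\,\,$\square$\smallskip}

\begin{document}
\title{The wave spectrum and reconstruction of domains without the simplicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.I.Belishev proved that the minimal Laplacian $L_0$, given up to unitary equivalence, determines a compact manifold with boundary, provided the manifold is simple. We show that two smooth bounded Euclidean domains of any dimension with unitarily equivalent minimal Laplacians are congruent, unless both are unions of leaves of algebraic Riemannian foliations with compact leaves of positive dimension. In particular, $L_0$ determines a domain if $L_0$ is irreducible, or if the principal moments of inertia of the domain are distinct.

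We also find the wave spectrum of an arbitrary compact manifold with boundary: it is the leaf space of the coarsest equidistant partition compatible with the boundary. Examples show that an irreducible $L_0$ need not determine a curved manifold, and that the wave spectrum of an abstract operator can be empty.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Let $\Omega$ be a compact Riemannian manifold with boundary $\Gamma$, and let $L_0=-\Delta|_{H^2_0(\Omega)}$ act in $\cH=L_2(\Omega)$. The dynamical and spectral data of boundary inverse problems fix the unitary class of $L_0$. This led Belishev \cite{B13} to ask how much of $\Omega$ the class retains. He attached to $L_0$ a unitary invariant $\Omega_{L_0}$, the {\it wave spectrum}, and proved that it is isometric to $\Omega$ when $\Omega$ is {\it simple}. Simplicity means that the sets obtained from the neighborhoods of $\Gamma$ by lattice operations and by taking metric neighborhoods form a base of the topology.

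This condition is hard to check, and it can fail in the absence of any symmetry. For a thin tube around a closed curve in $\R^n$, the wave spectrum is a segment, whatever the curve. So two questions remain. What is the wave spectrum of a manifold that is not simple? Does $L_0$ still determine $\Omega$ when the wave spectrum does not?

\subsection{Content}
$\bullet$\,\,Theorem 1 answers the first question for all compact manifolds. Among the partitions of $\Omega$ into closed equidistant leaves such that $\Gamma$ is a union of leaves, there is a coarsest one. The wave spectrum is isometric to its leaf space.
\medskip

\noindent$\bullet$\,\,The main result is Theorem 2. It concerns smooth bounded domains in $\R^n$, with no restriction on dimension or topology. Two domains with unitarily equivalent minimal Laplacians are either congruent or both {\it foliated}. A foliated domain is, up to a null set, a union of compact leaves of positive dimension cut out by a $\Delta$-invariant algebra of polynomials; a solid of revolution is an example. Its minimal Laplacian is reducible, and two of its principal moments of inertia coincide. Hence {\it a domain is determined by $L_0$ if $L_0$ is irreducible, or if its principal moments of inertia are distinct}. The first condition holds for all simple domains. The second holds for thin tubes around generic curves.
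\medskip

\noindent$\bullet$\,\,Flatness matters here. Theorem 3 gives, in each dimension $n\geqslant7$, non-isometric manifolds whose minimal Laplacians are irreducible and unitarily equivalent. We also disprove the conjecture of \cite[item 35]{B13} that the wave spectrum is never empty.

\subsection{Comments}
$\bullet$\,\,The wave spectrum was developed further by Belishev and Simonov \cite{BS}, and applied to Kac's problem by Belishev and Vakulenko \cite{BV}. The uniqueness theorems of \cite{B13,BV} assume simplicity. It was conjectured in \cite{B13} that in general $\Omega_{L_0}$ is the orbit space of the isometry group. As observed in \cite{BV}, a small geodesic ball refutes this. Theorem 1 is the corrected statement.
\medskip

\noindent$\bullet$\,\,Equidistant partitions are the fibres of submetries; see \cite{KL}. The algebras in the definition of a foliated domain are the Laplacian algebras of Mendes and Radeschi \cite{MR}. Lemma \ref{aver} is a local form of an averaging theorem of Lytchak and Radeschi \cite{LR}. The coupling of section 2 is a semiclassical measure \cite{Zw}. The idea of reading curvatures from focal points comes from the theory of isoparametric hypersurfaces. Theorem 3 follows Sunada's principle that equivalent representations give isospectral manifolds \cite{Sun,Sut}.
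\medskip

\noindent$\bullet$\,\,Theorem 2 asserts uniqueness and does not provide a reconstruction procedure. We have not settled whether uniqueness also holds for foliated domains; see item 16.

\section{Wave spectrum of a manifold}

\subsection{Basic objects}
{\bf 1. Notation.}\,\,A {\it manifold} $\Omega$ is smooth, compact, connected and Riemannian, of dimension $n\geqslant2$, with smooth boundary $\Gamma\ne\emptyset$. A {\it domain} is such a manifold lying in $\R^n$. We put $\dot\Omega=\Omega\setminus\Gamma$. For $A\subset\Omega$, let $d_A$ be the intrinsic distance to $A$, let $A^t=\{d_A<t\}$, and let $\cH A$ be the subspace of functions vanishing off $A$. We write $\rho=d_\Gamma$.

An open set with null boundary is called {\it regular}. The sets $\{d_A=t\}$, $t>0$, are null, because $|\nabla d_A|=1$ almost everywhere off $\overline A$. Hence $A^t$ is regular.

\itm{2. Wave spectrum.}We recall the definitions of \cite{B13}. Let $L_0$ be a closed, densely defined, positive definite operator with nonzero defect indexes, and let $L$ be its Friedrichs extension. Put
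$$v^h(t)=\int_0^tL^{-1/2}\sin[(t-s)L^{1/2}]\,h(s)\,ds .$$
The {\it inflation} $I{\cal A}$ of a subspace $\cal A$ is a subspace-valued function. Its value at $0$ is $\cal A$, and its value at $t>0$ is the closure of the set of all $v^h(t)$ with $\cal A$-valued $h$. The {\it boundary nest} ${\mathfrak u}(t)$ is the closure of the set of all $h(t)-v^{h''}(t)$, where $h$ is smooth, takes values in ${\rm Ker}\,L_0^*$, and vanishes near $0$. Let $\fL$ be the smallest family of subspaces that contains the nest and is closed under $\wedge$, $\vee$, $\perp$ and inflation.

Let $\overline{I\fL}$ be the closure of $\{I{\cal A}\mid{\cal A}\in\fL\}$ under strong convergence of projections, pointwise in $t$. The {\it wave spectrum} $\Omega_{L_0}$ consists of its atoms, that is, its minimal nonzero elements. It carries the {\it interaction time} $\max\{t_{\alpha\beta},t_{\beta\alpha}\}$, where
$$t_{\alpha\beta}=\inf\{t\mid\alpha(t)\wedge\beta(\varepsilon)\ne0\ \text{ for all }\varepsilon>0\}.$$
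Its boundary $\partial\Omega_{L_0}$ consists of the atoms $\alpha\leqslant\mathfrak u$.

A unitary operator commuting with $L_0$ preserves each element of $\fL$. Indeed, the subspaces it preserves include the nest and are closed under the four operations. We call $L_0$ {\it irreducible} if it commutes with no orthogonal projection except $0$ and $1$.

\itm{3. Controllability.}For a manifold and a regular set $A$ one has
\begin{equation}\label{control}
{\mathfrak u}(t)=\cH\Gamma^t,\qquad (I\cH A)(t)=\cH A^t,\qquad t>0 .
\end{equation}
These are consequences of the Holmgren--John--Tataru theorem; see \cite{B97} and \cite[item 24]{B13}. So, if $U$ is unitary and $UL_0=L_0'U$ for two manifolds $\Omega,\Omega'$, then
\begin{equation}\label{inter}
UL=L'U,\qquad U\rho=\rho'U,\qquad UC_0^\infty(\dot\Omega)=C_0^\infty(\dot\Omega').
\end{equation}
The last relation holds because $C_0^\infty(\dot\Omega)$ consists of the elements of $\bigcap_j{\rm Dom}\,L^j$ that vanish on some $\Gamma^t$. By Weyl's law, $\dim\Omega=\dim\Omega'$.

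\subsection{Equidistant partitions}
{\bf 4. Leaf space.}\,\,A partition of $\Omega$ into closed sets ({\it leaves}) is called {\it equidistant} if $\Gamma$ is a union of leaves and, for each leaf $\Sigma$, the function $d_\Sigma$ is constant on every leaf. The distance between leaves is then a metric on the set of leaves.

\begin{theorem}
Every manifold has a coarsest equidistant partition ${\cal E}_\Omega$. The formulas $\alpha_\Sigma(0)=0$, $\alpha_\Sigma(t)=\cH\Sigma^t$ define an isometry $\Sigma\mapsto\alpha_\Sigma$ of $\Omega/{\cal E}_\Omega$ onto $\Omega_{L_0}$. It maps the set of leaves contained in $\Gamma$ onto $\partial\Omega_{L_0}$.
\end{theorem}
\proof {\bf 1.} Take any equidistant partition. If $A$ is a union of leaves, then $d_A$ is constant on leaves, so $A^t$ and $\Omega\setminus\overline A$ are unions of leaves. By (\ref{control}), every element of $\fL$ is therefore $\cH A$ for a regular union of leaves $A$. For open $A$, the subspace $\cH A$ determines $d_A$.

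Write $x\sim y$ if $d_A(x)=d_A(y)$ for all regular $A\ne\emptyset$ with $\cH A\in\fL$. Let ${\cal E}_\Omega$ be the partition into classes. We have just shown that every equidistant partition refines it.

{\bf 2.} Since $C(\Omega)$ is separable, a sequence $A_1,A_2,\dots$ suffices to define $\sim$. Let $\Sigma$ be the class of $x$, and put
$$V_j=\{y\mid |d_{A_i}(y)-d_{A_i}(x)|<1/j\ \text{ for } i\leqslant j\}.$$
These sets are regular, $\cH V_j\in\fL$, and $\overline{V_j}\downarrow\Sigma$. Hence $d_{V_j}\to d_\Sigma$ uniformly, and $d_\Sigma$ is constant on classes. So is $\rho=\lim_{t\to0}d_{\Gamma^t}$. Thus ${\cal E}_\Omega$ is equidistant. Each leaf is null, since it lies at a constant positive distance from another leaf. Consequently $I\cH V_j\to\alpha_\Sigma$, and $\alpha_\Sigma\in\overline{I\fL}$.

{\bf 3.} Let $f\ne0$ be the limit of a net $I\cH A_\iota$ with $\cH A_\iota\in\fL$. Along a subnet, $d_{A_\iota}\to d_F$ uniformly for a closed set $F\neq\emptyset$. Then $F$ is a union of leaves, and $f(t)=\cH F^t$ for $t>0$. So $f\geqslant\alpha_\Sigma$ for any leaf $\Sigma\subset F$. Different $\alpha_\Sigma$ are incomparable, and therefore they are exactly the atoms.

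Finally, the infimum of those $t$ for which $\Sigma_1^t$ meets every $\Sigma_2^\varepsilon$ is the distance between $\Sigma_1$ and $\Sigma_2$. Also, $\alpha_\Sigma\leqslant\mathfrak u$ holds if and only if $\Sigma\subset\Gamma$.\qed

\itm{5. Consequences.}A surjective $1$-Lipschitz map of a compact metric space to itself is an isometry. Hence $\Omega_{L_0}$ is isometric to $\Omega$ if and only if all leaves of ${\cal E}_\Omega$ are points. For a thin tube around a closed submanifold, the leaves are the level sets of $\rho$, and $\Omega_{L_0}$ is a segment.

A unitary operator commuting with $L_0$ preserves all $\cH\Sigma^t$. It therefore commutes with all $d_\Sigma$, and so with all continuous functions constant on leaves. If the leaves are points, it is a multiplication operator. It is then a constant, because it preserves the first eigenspace of $L$. In particular, {\it the minimal Laplacian of a simple manifold is irreducible}.

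\section{Couplings}
In sections 2 and 3, $\Omega$ and $\Omega'$ are domains in $\R^n$, and $U$ is a unitary operator with $UL_0=L_0'U$. Its Schwartz kernel on $\dot\Omega\times\dot\Omega'$ is $K(x,y)$. Choose a smooth nondecreasing function $\theta$, equal to the identity near $0$ and constant beyond a small $\varepsilon$, such that
$$r=\theta(\rho),\qquad r'=\theta(\rho')$$
are smooth. These functions vanish exactly on the boundaries, and $Ur=r'U$.

\subsection{Admissible pairs}
{\bf 6. Basic construction.}\,\,Let $M,M'$ be smooth $n$-dimensional manifolds without boundary, possibly noncompact and disconnected. Points of $T^*M$ and $T^*M'$ are written $z=(x,\xi)$ and $z'=(y,\eta)$. The Poisson bracket is $\{p,q\}=\partial_\xi p\cdot\partial_xq-\partial_xp\cdot\partial_\xi q$. A {\it coupling} is a Radon measure $\nu$ on $T^*M\times T^*M'$ whose marginals are the Liouville measures.

{\bf Definition 1.}\,\,A pair $(q,q')$ of real smooth functions on open sets $W\subset T^*M$, $W'\subset T^*M'$ is {\it admissible} if, in $W\times W'$, one has $q(z)=q'(z')$ on $\supp\nu$, and the local flow of the field $X_q=\{q,\cdot\}\oplus\{q',\cdot\}$ preserves $\nu$.

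The second condition means that $\int X_q\phi\,d\nu=0$ for all $\phi\in C_0^\infty(W\times W')$. Admissibility is a local property. We often denote a pair by its first member; operations are then applied to both members. Functions on $M$ are regarded as functions on $T^*M$. The flow of such a pair $f$ fixes $(x,y)$ and adds a multiple of $(df,df')$ to $(\xi,\eta)$.

\begin{lemma}\label{calc}
Admissibility is preserved by smooth compositions $\Theta(q_1,\dots,q_m)$, by Poisson brackets, by $C^1_{\rm loc}$-limits, and by pull-backs under the flows of admissible pairs.
\end{lemma}
\proof On $\supp\nu$ one has $X_{\Theta(q)}=\sum\partial_i\Theta(q)X_{q_i}$. Hence
$$\int X_{\Theta(q)}\phi\,d\nu=-\int\phi\sum_{i,j}\partial_i\partial_j\Theta(q)\,\{q_i,q_j\}\,d\nu=0 .$$
The flow of $X_{q_1}$ preserves $\supp\nu$. Differentiating $q_2=q_2'$ along it, we get $\{q_1,q_2\}=\{q_1',q_2'\}$ on $\supp\nu$. The field of this pair is $[X_{q_1},X_{q_2}]$. The other two assertions are immediate.\qed

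\begin{lemma}\label{exist}
There is a coupling of $\dot\Omega$ and $\dot\Omega'$ for which the following pairs are admissible: the pair $(|\xi|^2,|\eta|^2)$, and each pair of real smooth functions $g,g'$ on open sets $O\subset\dot\Omega$, $O'\subset\dot\Omega'$ such that $(g(x)-g'(y))K=0$ on $O\times O'$. In particular, $(r,r')$ is admissible.
\end{lemma}
\proof Fix $\psi\in C_0^\infty(\R^n)$ with $\|\psi\|=1$. Put $\phi_z(w)=h^{-n/4}\psi((w-x)/\sqrt h)\,e^{i\xi\cdot w/h}$ and
$$d\nu_h=(2\pi h)^{-n}|(U\phi_z,\phi_{z'})|^2\,dz\,dz' .$$
Let $z$ range over a compact subset of $T^*\dot\Omega$, and let $h$ be small. Then $v=U\phi_z$ is a unit vector, so the integral of the density over $z'\in\R^{2n}$ is $1$. By (\ref{inter}), $v$ is supported where $r'=r(x)+O(\sqrt h)$, and $\|(h^2\Delta+|\xi|^2)v\|=O(\sqrt h)$. Hence the density concentrates on the compact set $\{r'(y)=r(x),\ |\eta|=|\xi|\}$. The same holds with $z$ and $z'$ interchanged. So a vague limit $\nu$ of $\nu_h$ along a sequence $h\to0$ is a coupling.

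For test functions $a,a'$, put $A=\Op(a)=(2\pi h)^{-n}\int a(z)(\cdot,\phi_z)\phi_z\,dz$ and $A'=\Op(a')$. These operators have trace norm $O(h^{-n})$, and
$$\int a\otimes a'\,d\nu_h=(2\pi h)^n\Tr(A'UAU^*).$$
Let $P$ be $-h^2\Delta$ or $g$, and let $q$ be its symbol. In the second case take $a,a'$ supported over $O,O'$. The Weyl symbol of $A$ tends to $a$ in the Schwartz class. By the symbol calculus \cite[Ch.~4]{Zw},
$$PA=\Op(qa)+o(1),\qquad \tfrac ih[P,A]=\Op(\{q,a\})+o(1)$$
in operator norm. For small $h$ we have $A'UPA=A'P'UA$, and therefore
\begin{gather*}
\Tr(A'UPAU^*)=\Tr(A'P'UAU^*),\\
\Tr(A'U[P,A]U^*)+\Tr([P',A']UAU^*)=0 .
\end{gather*}
In the limit, these give $\int(q-q')\,a\otimes a'\,d\nu=0$ and $\int X_q(a\otimes a')\,d\nu=0$.\qed

\itm{7. Hessians.}From now on $M,M'$ carry flat metrics for which $(|\xi|^2,|\eta|^2)$ is admissible. We will need this generality for pull-backs of the Euclidean metric.

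Let $f$ be a function on $M$, and let $H=\nabla^2f$. In a flat chart put $\Phi_t(x)=x+t\nabla f(x)$. This map pulls the metric back to $(1+tH)^2$. For small $t$ it is the flow of $\nabla f_t$, where $\partial_tf_t+\frac12|\nabla f_t|^2=0$ and $f_0=f$. The Taylor coefficients of $f_t$ are obtained from $f$ by linear operations and {\it gradient products} $\la\nabla\,\cdot\,,\nabla\,\cdot\,\ra$. Since $\frac d{dt}\Phi_t^*Q=\Phi_t^*{\cal L}_{\nabla f_t}Q$, we have the following rule.
\begin{itemize}
\item[(T)] Let $Q$ be a function on $M$ or $T^*M$, a density, or a differential operator. The Taylor coefficients of $\Phi_t^*Q$ at $t=0$ are universal linear combinations of iterated Lie derivatives of $Q$ along gradients of functions obtained from $f$ by gradient products.
\end{itemize}
We will also use the fact that almost every zero of a smooth function is a zero of infinite order. By $\xi_E$ we denote the projection of $\xi$ onto a subspace $E$.

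\begin{lemma}\label{hess}
Gradient products of admissible pairs of functions are admissible. For an admissible pair of functions $f$, the following holds.

{\rm(i)} The pair $\la\psi(H)\xi,\xi\ra$ is admissible for every real $\psi\in C^\infty(\R)$.

{\rm(ii)} On $\supp\nu$, the matrices $H(x)$ and $H'(y)$ have the same set of eigenvalues.

{\rm(iii)} At $\nu$-almost every point, if $\nabla^3f(x)$ has a nonzero restriction to an eigenspace of $H(x)$, then the eigenvalue is simple for both $H(x)$ and $H'(y)$.
\end{lemma}
\proof The Lie derivative along $\nabla g$ is the bracket with $\frac12\{|\xi|^2,g\}$. This gives the first assertion. Apply (T) to $\Phi_t^*|\xi|^2=\la(1+tH)^{-2}\xi,\xi\ra$. We get (i) for polynomials $\psi$, and then for all $\psi$ by approximation.

Almost every $\xi$ has a nonzero component in each eigenspace. So (i) implies (ii) almost everywhere, and then on $\supp\nu$ by continuity.

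Let $E$ be the eigenspace of $H(x)$ for an eigenvalue $\mu$. Let $\psi=1$ near $\mu$ and $\psi=0$ near the other eigenvalues. Near $x$, $\Pi=\psi(H)$ is a smooth field of projections. The derivative of $\Pi(H-\mu)\Pi$ at $x$ is $\Pi(\nabla H)\Pi$. Hence, at $x$,
$$\{\la\Pi\xi,\xi\ra,\la(H-\mu)\Pi\xi,\xi\ra\}=2\nabla^3f(\xi_E,\xi_E,\xi_E).$$
By (i) and Lemma \ref{calc}, $\nabla^3f|_E\neq0$ implies $\nabla^3f'|_{E'}\ne0$ almost everywhere.

It remains to show that, for almost every $x$, $\nabla^3f$ vanishes on each multiple eigenspace $E$. Such an $x$ is a zero of the traceless part of $H|_{{\rm Ran}\,\Pi}$, and countably many fields $\Pi$ suffice. So, for almost every such $x$, the derivative of the traceless part vanishes too. This means that $\nabla^3f(X,Y,Y')=c(X)\la Y,Y'\ra$ on $E$. For $X\in E$ and a unit vector $Y\in E$ orthogonal to $X$, we get
\begin{equation}\label{codazzi}
c(X)=\nabla^3f(X,Y,Y)=\nabla^3f(Y,X,Y)=0 ,
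\end{equation}
as required.\qed

\itm{8. Tame pairs.}The next property of $r$ comes from a lower-order term of the operator relation (\ref{inter}).

{\bf Definition 2.}\,\,An admissible pair of functions $g$ is {\it tame} if the following holds. Let $\mu,\mu'$ be simple eigenvalues of $\nabla^2g$ near $x_0$ and of $\nabla^2g'$ near $y_0$, and let $Z$ be a unit eigenvector for $\mu$. If $\mu(x_0)=\mu'(y_0)\ne0$ and $Z\mu(x_0)\ne0$, then $(\mu,\mu')$ is admissible over a neighborhood of $(x_0,y_0)$.

\begin{lemma}\label{tame}
For the coupling of Lemma \ref{exist}, the pair $r$ is tame.
\end{lemma}
\proof Take $f=r$ in item 7. Let $\Delta_t=\Phi_t^*\Delta$, where $\Delta$ acts on half-densities. Explicitly,
\begin{gather*}
\Delta_tu=\dv(G\nabla u)-\big(\dv(Gb)+\la Gb,b\ra\big)u,\\
G=(1+tH)^{-2},\qquad b=\tfrac12\nabla\log\det(1+tH).
\end{gather*}
The Lie derivative of half-densities along $\nabla g$ is $\frac12[\Delta,g]$. Also, $\la\nabla g_1,\nabla g_2\ra=\frac12[[\Delta,g_1],g_2]$. By (T) and (\ref{inter}), $U$ intertwines the Taylor coefficients of $\Delta_t$ and $\Delta_t'$. These operators are rational in $t$ and equal to their transposes. Hence, on a product $O\times O'$ of small neighborhoods of $x_0$ and $y_0$,
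\begin{equation}\label{poles}
\Delta_{t,x}K=\Delta'_{t,y}K
\end{equation}
for all complex $t$ such that $1+tH$ and $1+tH'$ are invertible on $\overline O$ and $\overline{O'}$.

Put $\tau=-1/\mu$, $\tau'=-1/\mu'$ and $\delta=1+t\mu$. Near $t=\tau$, up to poles of lower order,
$$Gb\sim\frac{t\,Z\mu}{2\delta^3}\,Z,\qquad \dv(Gb)\sim-\frac{3t^2(Z\mu)^2}{2\delta^4},\qquad \la Gb,b\ra\sim\frac{t^2(Z\mu)^2}{4\delta^4}.$$
So $\Delta_t$ has a pole of order $4$ at $\tau(x)$, whose leading coefficient is multiplication by a nonvanishing function. The pole of $\Delta_t'$ at $\tau'(y)$ has order at most $4$.

For small $O,O'$, a fixed circle encloses these poles and no others. Multiply (\ref{poles}) by $(t-\tau(x))^3(t-\tau'(y))^4$ and integrate over the circle. The right side gives $0$. The left side gives a nonvanishing function times $(\tau(x)-\tau'(y))^4K$. Thus $(\mu(x)-\mu'(y))^4K=0$ on $O\times O'$.

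For cut-off functions $\chi,\chi'$ supported in $O,O'$, the operator $e^{is\mu'}\chi'U\chi e^{-is\mu}$ is therefore a polynomial in $s$. It is bounded for real $s$, and hence constant. So $(\mu(x)-\mu'(y))K=0$, and Lemma \ref{exist} applies.\qed

\subsection{Frames}
{\bf 9. Refinement.}\,\,Open sets $N\subset M$ and $N'\subset M'$ are {\it matched} if the conditions $x\in N$ and $y\in N'$ are equivalent on $\supp\nu$. Then $\nu$ restricts to a coupling of $N$ and $N'$.

{\bf Definition 3.}\,\,A {\it preframe of rank $k$} is a pair of proper submersions $\pi:N\to B$, $\pi':N'\to B$ of nonempty matched sets onto an open ball $B\subset\R^k$, such that the $k$ pairs of coordinate functions are admissible. A smooth function on $N$ or $N'$ is {\it basic} if it is locally constant on the fibres. A preframe is a {\it frame} if $\Delta$ maps basic functions to basic functions, both on $N$ and on $N'$.

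A preframe is a trivial bundle with compact fibres, which may be disconnected. It can be restricted to a smaller ball, and to matched unions of components. For a frame, gradient products of basic functions are basic.

Fix one tame pair and, possibly, a frame. The tame pair and the coordinates of the frame will be called {\it generators}. A function is {\it derived} if it is obtained locally from the generators by finitely many operations of three kinds: smooth composition, gradient product, and passage to an eigenvalue of a Hessian whose eigenvalues have constant multiplicities. The following lemma is proved in the Appendix.

\begin{lemma}\label{wall}
Let $(f,f')$ be an admissible pair of functions, with $f$ derived. Let the eigenvalues of their Hessians have constant multiplicities near $x_0$ and $y_0$. If $\lambda,\lambda'$ are eigenvalues with $\lambda(x_0)=\lambda'(y_0)$, then $(\lambda,\lambda')$ is admissible over a neighborhood of $(x_0,y_0)$.
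\end{lemma}

\begin{lemma}\label{refine}
{\rm(i)} There is a frame in $\dot\Omega,\dot\Omega'$.

{\rm(ii)} Let $\pi$ be a frame. Let $g$ be a tame pair on $N,N'$, at least one member of which is not basic. Then $N,N'$ contain a frame of larger rank for which the coordinates of $\pi$ are basic.
\end{lemma}
\proof An admissible pair $u$ that is not basic can be {\it adjoined} to a preframe $\pi$. Indeed, the maps $(\pi,u)$ and $(\pi',u')$ into $B\times\R$ are proper, and one of them is a submersion somewhere. By Sard's theorem its image contains a ball of common regular values. Over this ball we get a preframe of rank $k+1$.

In case (i), start with the preframe $r$ over a short interval $(0,\varepsilon')$. In case (ii), start by adjoining $g$ to $\pi$. Among the preframes whose coordinates are derived and include the starting ones, choose one of maximal rank. Denote it again by $\pi:N\to B$. Every derived admissible pair is basic for it, and the same holds for its restrictions. In particular, the gradient products of its coordinates are basic.

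Let $f$ be a coordinate. Let $m$ be the largest number of distinct eigenvalues of its Hessian on $N\sqcup N'$, and let $N_1\sqcup N_1'$ be the set where this number is attained. The sets $N_1,N_1'$ are open, and they are matched by Lemma \ref{hess}(ii). On them, the eigenvalues $\lambda_1<\dots<\lambda_m$ are smooth and have locally constant multiplicities. They are admissible by Lemma \ref{wall}.

The map $(\pi,\lambda)$ from $N_1\sqcup N_1'$ to $B\times\{\lambda_1<\dots<\lambda_m\}$ is proper. So, for a test function $\phi$ on the latter set, $\phi(\pi,\lambda)$ extends by zero to a derived admissible pair on $N,N'$. This pair is basic. It follows that $N_1\sqcup N_1'$ is a union of components of fibres, and that the $\lambda_j$ are constant on each of them.

Choose a point of $B$ over which the number of these components is maximal. Over a small ball around it, $N_1$ and $N_1'$ form a preframe on which $\Delta f$ is basic. Repeat this for each coordinate. By the chain rule, the result is a frame.\qed

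\section{Reconstruction of domains}

\subsection{Foliated domains}
{\bf 10. Averaging.}\,\,Let $N\subset\R^n$ be open. Let $\pi:N\to B$ be a proper submersion onto a ball, with connected fibres, such that $\Delta$ preserves basic functions. Let $\Av$ be the conditional expectation with respect to $\pi$ and Lebesgue measure. It maps smooth functions to basic functions and is continuous in $C^1_{\rm loc}$.

\begin{lemma}\label{aver}
The operator $\Av$ commutes with $\Delta$ and maps polynomials to polynomials. Moreover, $\Av|x|^2=|x-c|^2+{\rm const}$ for some $c\in\R^n$.
\end{lemma}
\proof For a basic test function $\chi$ we have
$$\int\chi\,\Delta u=\int(\Delta\chi)\,u=\int(\Delta\chi)\Av u=\int\chi\,\Delta\Av u .$$
This proves the first assertion. The forms $S_m(p,u)=\la\nabla^mp,\nabla^mu\ra$ satisfy
$$2S_{m+1}(p,u)=\Delta S_m(p,u)-S_m(\Delta p,u)-S_m(p,\Delta u).$$
By induction, $\Av S_m(p,u)=S_m(p,\Av u)$ for basic $p$. For $p=\Av u$ this reads
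$$|\nabla^mp|^2=\Av\la\nabla^mp,\nabla^mu\ra .$$
Hence $p$ is a polynomial if $u$ is. For $u=|x|^2$ we get $\Delta p=2n$ and $|\nabla^2p|^2=4n$, so $\nabla^2p$ is twice the identity.\qed

\itm{11. The exceptional class.}Let $\cal R$ be an algebra of real polynomials on $\R^n$ that is invariant under $\Delta$ and contains $|x-c|^2$ for some $c$. It is closed under gradient products. Let $k$ be its {\it rank}, that is, the maximal dimension of $\{dp(x)\mid p\in{\cal R}\}$.

The set where this dimension equals $k$ is open and has full measure. It is a union of common level sets of $\cal R$, since Gram determinants of gradients belong to $\cal R$. The components of these level sets are called the {\it leaves} of $\cal R$. They are compact submanifolds of dimension $n-k$. Each has a neighborhood fibred by leaves as in item 10.

{\bf Definition 4.}\,\,A domain $\Omega$ is {\it foliated} if there is such an algebra of rank $k<n$, each leaf of which either lies in $\dot\Omega$ or is disjoint from it.

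For example, a domain invariant under a compact group of motions of positive dimension is foliated: take the invariant polynomials.

\begin{lemma}\label{foliated}
If $\Omega$ is foliated, then $L_0$ is reducible, and two principal moments of inertia of $\Omega$ coincide.
\end{lemma}
\proof Let $c=0$. Enlarge $\cal R$ to the algebra of all polynomials that are constant on its leaves. This does not change the rank. A polynomial that is constant on the leaves in some open set belongs to $\cal R$.

Near any leaf, Lemma \ref{aver} gives a projection $\Av$ of the space of polynomials onto $\cal R$. It commutes with $\Delta$ and with multiplication by $\cal R$. So it commutes with $[\Delta,|x|^2]$, and preserves homogeneous polynomials of each degree. If $p\in\cal R$ is homogeneous of degree $j$, then $\Av$ also commutes with $({\rm ad}\,\Delta)^jp=2^jj!\,p(\partial)$. Thus $p(\partial)\Av u=p(\partial)u$ for homogeneous $u$ of degree $j$. Therefore $\Av$ is the orthogonal projection onto $\cal R$ for the inner product $(p(\partial)u)(0)$. In particular, it does not depend on the leaf.

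Up to a null set, $\Omega$ is a union of leaves. Hence $\Av$ extends to an orthogonal projection in $L_2(\Omega)$, different from $0$ and $1$. Smooth functions form a core of $L_0^*$ \cite[Ch.~2]{LM}, and hence so do polynomials. So the projection commutes with $L_0^*$, and therefore with $L_0$.

Put $m_j(x)=\int_\Omega\la x,y\ra^jdy$. For homogeneous $u$ of degree $j$ we have $m_j(\partial)u=j!\int_\Omega u$, which vanishes if $\Av u=0$. Hence $m_j\in\cal R$. So $\cal R$ contains the central second moment form $\la Cx,x\ra=m_2-m_1^2/m_0$. By taking gradient products, it contains all $\la C^jx,x\ra$. If the eigenvalues of $C$ were distinct, the rank would be $n$.\qed

\subsection{Uniqueness}
{\bf 12. Broken rays.}\,\,Among the frames in $\dot\Omega,\dot\Omega'$ of maximal rank $k$, fix one for which $N\sqcup N'$ has the fewest components. Both properties survive restriction to a smaller ball. We regard a pair as one function on $N\sqcup N'$.

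Every admissible basic pair $u$ is a function of $\pi$. Otherwise, for a suitable constant $c$, the set $\{u>c\}$ over a small ball would be a frame with fewer components.

Fix a linear function $f$ of $\pi$, positive numbers $t_1,\dots,t_l$, and real numbers $c_1,\dots,c_{l-1}$. The {\it broken ray} from $x\in N\sqcup N'$ starts with velocity $\nabla f(x)$ and moves straight for time $t_1$. Then $c_1\nabla r$ is added to its velocity, it moves straight for time $t_2$, and so on. Let $\Phi^{(i)}(x)$ be the end of its $i$-th segment.

\begin{lemma}\label{rays}
Suppose that the ray from $x_0\in N$ stays in $\dot\Omega$. After an arbitrarily small change of $t_1,\dots,t_l$, the following holds over a small ball around $\pi(x_0)$. Each $\Phi^{(i)}$ is defined on $N\sqcup N'$ and is a local diffeomorphism, and $r\circ\Phi^{(i)}$ is a function of $\pi$. If a polynomial $p$ is basic on a component of $N$, then so is $p\circ\Phi^{(i)}$.
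\end{lemma}
\proof {\bf 1.} Let $\Phi$ be the end-point map of broken rays that stay in $\dot\Omega$ and $\dot\Omega'$. Let a pair of functions $g$ be admissible near $(\Phi(x),\Phi(y))$. We claim that $g\circ\Phi$ is admissible near $(x,y)$.

For large $s$, add $s\nabla f$ to the momentum, move freely for time $t_1/s$, add $sc_1\nabla r$, and so on. This is a composition of flows of admissible pairs. It takes $(x,\xi)$ to a point over the end of the broken ray with initial velocity $\nabla f+\xi/s$. As $s\to\infty$, the pull-backs of $g$ tend to $g\circ\Phi$ in $C^1_{\rm loc}$. Lemma \ref{calc} proves the claim.

Apply this to $r$ and to the eigenvalues in Lemma \ref{tame}. If $\Phi$ is a local diffeomorphism, we see that $r\circ\Phi$ satisfies Definition 2 for the pull-back ${\sf g}_\Phi$ of the Euclidean metric.

{\bf 2.} Consider a frame for some flat metric and an admissible basic pair $u$, with Hessian $H$. Applying (T) to the volume density, we see that $\det(1+tH)$ is basic. So, on a given fibre, $1+tH$ is invertible for all but finitely many $t$.

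For such a $t$, near that fibre, the frame is also a frame for the flat metric $(1+tH)^2$. Indeed, the new pair $(|\xi|^2,|\eta|^2)$ is admissible by Lemma \ref{hess}(i). The new Laplacian of a basic function is rational in $t$, and its Taylor coefficients are basic by (T).

This change of metric is reversible. The velocity at the end of the segments is the gradient of $u+\frac t2|\nabla u|^2$ in the new metric. The same construction with this function and time $-t$ restores the old metric.

{\bf 3.} We argue by induction on the segments. Let $\Phi$ map $x$ to the beginning of the current segment. We include two more assertions in the induction:
\begin{itemize}
\item[(a)] $\pi$ is a frame for ${\sf g}_\Phi$, and its coordinates are not all basic for any frame of larger rank in $N,N'$ with this metric;
\item[(b)] the velocity on the segment is the ${\sf g}_\Phi$-gradient of a function $u$ of $\pi$.
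\end{itemize}
They hold for the first segment. Let $\Psi_t$ be the position at time $t$ on the current segment. Let $t^*$ be the first time at which a ray from the fibre over $\pi(x_0)$ reaches $\Gamma$ or $\Gamma'$.

By step 2, for all but finitely many $t<t^*$, the map $\Psi_t$ is a local diffeomorphism near this fibre and satisfies (a). The second half of (a) follows from reversibility. By step 1 and Lemma \ref{refine}(ii), $r\circ\Psi_t$ is basic, and hence a function of $\pi$.

Letting $t\to t^*$, we see that all rays from the fibre reach the boundary at the same time. So $t^*>t_i$. Change $t_i$ slightly to avoid the exceptional values. Then (b) holds on the next segment, with the function $u+\frac{t_i}2|\nabla u|^2+c_i\,r\circ\Psi_{t_i}$.

Finally, $p\circ\Psi_t$ is a polynomial in $t$. If $p\circ\Phi$ is basic, its coefficients are basic by (T).\qed

Let $\Sigma\subset N$ be a component of a fibre. {\it The end-points $\Phi^{(l)}(x_0)$, $x_0\in\Sigma$, of the rays given by Lemma \ref{rays} are dense in $\Omega$.} Indeed, the metric $r^{-2}dx^2$ on $\dot\Omega$ is complete. So any point is joined to $\Sigma$ by a shortest geodesic, which is orthogonal to $\Sigma$. By the Maupertuis principle, this geodesic is a reparametrized solution of $\ddot x=-r^{-3}\nabla r$. Its initial velocity is $\nabla f(x_0)$ for a linear function $f$ of $\pi$. The Euler polygons of this solution are broken rays, and they converge to it.

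\itm{13. Main result.}

\begin{theorem}
Let $\Omega$ and $\Omega'$ be domains whose minimal Laplacians are unitarily equivalent. Then either they are congruent, or both are foliated. In particular, they are congruent if $L_0$ is irreducible, or if the principal moments of inertia of $\Omega$ are pairwise distinct.
\end{theorem}
\proof Use the frame of item 12.

{\bf 1.} Let $k=n$. Each component of $N\sqcup N'$ is mapped diffeomorphically onto $B$, and the gradient products of the coordinates are functions of $\pi$. So the map $(\pi')^{-1}\pi$ from a component of $N$ to a component of $N'$ is a local isometry. It extends to a rigid motion $\gamma$.

Let $x_0$ lie in the first of these components, and take a ray as in Lemma \ref{rays}. Suppose that $\gamma$ maps the first $i$ segments of the rays from points $x$ near $x_0$ to those of the rays from $\gamma x$. This holds for $i=1$. Since $r\circ\Phi^{(i)}$ is a function of $\pi$, and $\Phi^{(i)}$ is a local diffeomorphism, we get $r'\circ\gamma=r$ near $\Phi^{(i)}(x_0)$. Then $\gamma$ maps $\nabla r$ to $\nabla r'$ there, and the supposition holds for $i+1$.

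By density of the end-points, $\gamma\Omega\subset\Omega'$ and $r'\circ\gamma=r$ on $\Omega$. So $\gamma\Gamma\subset\Gamma'$, and $\gamma\dot\Omega$ is open and closed in $\dot\Omega'$. Hence $\gamma\Omega=\Omega'$.

{\bf 2.} Let $k<n$. Let $\cal R$ be the algebra of polynomials that are basic on a fixed component of $N$. It is invariant under $\Delta$. By Lemma \ref{aver}, it contains some $|x-c|^2$. Approximating the coordinates of $\pi$ by polynomials in $C^1_{\rm loc}$ and averaging, we see that its rank is $k$.

Let $p_1,\dots,p_k\in\cal R$. By Lemma \ref{rays}, $dr\wedge dp_1\wedge\dots\wedge dp_k=0$ at the end-points of the rays from this component. By density, this holds on all of $\Omega$. So $r$ is locally constant on the part of each leaf of $\cal R$ that lies in $\dot\Omega$. Since $r>0$ in $\dot\Omega$ and $r=0$ on $\Gamma$, a leaf that meets $\dot\Omega$ lies in it. Thus $\Omega$ is foliated. The same argument applies to $\Omega'$.

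The last assertion follows from Lemma \ref{foliated}.\qed

\section{Limits of reconstruction}

\subsection{Examples}
{\bf 14. Curved manifolds.}\,\,The assertion of Theorem 2 about irreducible operators does not extend to Riemannian manifolds.

\begin{theorem}
For each $n\geqslant7$ there are two non-isometric $n$-dimensional manifolds whose minimal Laplacians are irreducible and unitarily equivalent.
\end{theorem}
\proof Let $\cal Q$ be the space of positive definite $3\times3$ matrices of determinant $1$, with the metric ${\rm tr}(Q^{-1}dQ)^2$. Put $X={\cal Q}\times\R^{n-7}$. This is a complete simply connected manifold of nonpositive curvature and dimension $m=n-2$.

{\bf 1.} {\it There is a compact smooth region $D\subset X$ such that all leaves of ${\cal E}_D$ are points.} Fix $p\in X$ and an orthonormal basis $e_1,\dots,e_m$ at $p$. Put
$$D=\{\exp_p(t\omega)\mid|\omega|=1,\ 0\leqslant t\leqslant R(\omega)\}.$$
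Here $R\geqslant1$ is smooth and equals $1$ outside small disjoint caps around the $e_i$. Its only local maxima above $1$ are at the $e_i$, with distinct values $R_i<3/2$.

If the caps are small enough, $p$ is the only maximum point of $\rho$. So $\{p\}$ is a leaf, and $d_p$ is constant on leaves. Such a function takes the same values on balls of equal radius around two points of one leaf. The point $p_i=\exp_p(R_ie_i)$ is the only local maximum of $d_p$ with value $R_i$, so $\{p_i\}$ is a leaf. The functions $d_{p_i}$ are coordinates near $p$. Hence all leaves near $p$ are points.

Suppose that all leaves near $q\in\dot D$ are points. Let $x,x'$ lie in one leaf, with $d(x,q)<\rho(q)$. Then $d_x^2=d_{x'}^2$ near $q$. Differentiating at $q$, we get $x=x'$. By connectedness, all interior leaves are points. Letting $q$ tend to a boundary point, we get the same on the boundary.

{\bf 2.} {\it The manifolds.} Let $P=\R{\rm P}^2$ and $Q(v)=\la Qv,v\ra$. Let ${\sf g}_Q$ be the round metric on $P$ that comes from the unit sphere of the inner product $Q$. Put
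$$\Omega=(D\times P,\ {\sf g}_X+{\sf g}_Q),\qquad \Omega'=(D\times P,\ {\sf g}_X+{\sf g}_{Q^{-1}}),$$
where $Q$ is the first component of the point of $D$. In both manifolds the fibres over $D$ form an equidistant partition. By step 1 it is the coarsest one.

{\bf 3.} {\it Unitary equivalence.} Let $\cal K$ be the space of even functions on $\R^3\setminus0$, homogeneous of degree $-3/2$, with the norm of $L_2(P,{\sf g}_1)$ for their restrictions to the unit sphere. Multiplication by $Q(v)^{-3/4}$ maps $L_2(P,{\sf g}_Q)$ unitarily onto $\cal K$. It takes the Laplacian of ${\sf g}_Q$ to an operator $\Lambda_Q$. In $L_2(D;{\cal K})$, the Laplacian of $\Omega$ becomes
$$\Delta_X+\Lambda_Q-Q(v)^{3/4}\big(\Delta_XQ(v)^{-3/4}\big).$$
The last term is a function on ${\cal Q}\times P$ invariant under the transitive action of $SL(3,\R)$. So it is a constant $\varkappa$. Since $Q\mapsto Q^{-1}$ is an isometry, the Laplacian of $\Omega'$ becomes $\Delta_X+\Lambda_{Q^{-1}}-\varkappa$.

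Let $F$ be the unitary Fourier transform in $\R^3$, acting on distributions. It multiplies $|v|^{-3/2}Y(v/|v|)$ by $(-i)^j$ when $Y$ is a spherical harmonic of degree $j$ \cite[Ch.~IV, \S4]{SW}. Hence $F$ is unitary in $\cal K$, preserves smoothness, and commutes with $\Lambda_1$. For $A\in SL(3,\R)$ we have
$$\Lambda_{A^TA}(\phi\circ A)=(\Lambda_1\phi)\circ A,\qquad F(\phi\circ A)=(F\phi)\circ (A^T)^{-1}.$$
So $F\Lambda_Q=\Lambda_{Q^{-1}}F$ for all $Q$, and $1\otimes F$ intertwines the minimal Laplacians.

{\bf 4.} {\it Irreducibility.} Let an orthogonal projection $T$ commute with $L_0$. Apply items 3 and 5 to the unitary operator $1-2T$. We see that $T$ preserves $C_0^\infty(\dot\Omega)$ and commutes with all smooth functions $f$ on $D$. So it commutes with $[L_0,f]$, and hence with differentiation along $\nabla f$ in $L_2(D;{\cal K})$. Therefore $T=1\otimes T_0$, and $T_0$ commutes with $\Lambda_Q$ for $Q$ in an open set.

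For these $Q$, the function $Q(v)^{-3/4}$ spans ${\rm Ker}\,\Lambda_Q$, so it is an eigenvector of $T_0$. No two of these functions are orthogonal, so the eigenvalue is the same for all of them. They are total in $\cal K$. Indeed, by scaling and analyticity, a vector orthogonal to them is orthogonal to $Q(v)^{-3/4}$ for all positive matrices $Q$. Differentiating at $Q=1$, we see that it is orthogonal to all even polynomials on the sphere. Thus $T$ is $0$ or $1$.

{\bf 5.} {\it Non-isometry.} An isometry $\Omega\to\Omega'$ preserves the coarsest partitions, so it induces an isometry of $D$. The latter is the identity, because the orbits of the isometry group of $D$ form an equidistant partition. The isometry also preserves the orthogonal complements of the fibres. So it has the form ${\rm id}\times\psi$, where $\psi:(P,{\sf g}_Q)\to(P,{\sf g}_{Q^{-1}})$ is an isometry for all $Q$ in an open set.

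Then $\psi$ is induced by some $A\in SL(3,\R)$, and $A^TQ^{-1}A=Q$ on this set. By analyticity this holds on all of $\cal Q$. Taking $Q=1$, we see that $A$ is orthogonal. So $Q$ and $Q^{-1}$ have the same eigenvalues for every $Q\in\cal Q$, which is false.\qed

\itm{15. An empty wave spectrum.}By Theorem 1, the wave spectrum of a manifold is nonempty. For abstract operators this fails.

\begin{proposition}
Let $L_0$ be the direct integral over $\ell\in[1,2]$ of the operators $-d^2/dx^2$ with domains $H_0^2(0,\ell)$. Then $\Omega_{L_0}=\emptyset$.
\end{proposition}
\proof The operator is positive definite and has infinite defect indexes. Its nest, and the inflations of decomposable subspaces, are computed on each interval separately. So, for $a\in(1,2)$, the subspace ${\mathfrak u}(a/2)^\perp$ consists of the functions supported in $\{a/2<x<\ell-a/2\}$. Its inflation at $t=2$ consists of the functions supported in $\{\ell>a\}$. Hence the latter subspace belongs to $\fL$.

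The projection $P_a$ onto it commutes with $L_0$, and so preserves each element of $\fL$. It also commutes with inflation. Therefore, if $f\in\overline{I\fL}$, then $P_af\in\overline{I\fL}$ and $P_af\leqslant f$. Let $0\neq v\in f(t)$. Choose $a$ with $0\ne P_av\ne v$. Then $0\neq P_af\ne f$, so $f$ is not an atom.\qed

\itm{16. Open question.}Is every foliated domain also determined by its minimal Laplacian? We have not proved this, and we know no counterexample. The method of section 3 stops at a frame of rank $k<n$. To go further, one has to show that the two foliations joined by this frame are congruent.

\subsection{Appendix}
{\bf 17. Proof of Lemma \ref{wall}.}\,\,We work over a small neighborhood of $(x_0,y_0)$. Let $H=\nabla^2f$, and let $E,E'$ be the eigenspaces for $\lambda,\lambda'$.
\smallskip

{\bf 1.} {\it Reduction to a jump.} By Lemma \ref{hess}(i), the pairs $(|\xi_E|^2,|\eta_{E'}|^2)$ and $(\lambda|\xi_E|^2,\lambda'|\eta_{E'}|^2)$ are admissible. Hence $\lambda$ is admissible off the $\nu$-null set $W=\{\xi_E=0\}$. In particular, $\lambda=\lambda'$ on $\supp\nu$. It remains to show that the flow of $X_\lambda$ preserves $\nu$ across $W$.

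This flow fixes $(x,y)$. Over the set where $\nabla\lambda\perp E$, it preserves $\xi_E$, and so it preserves the corresponding part of $\nu$. On the complementary open set, $\dim E=1$ by the computation (\ref{codazzi}) with $c=d\lambda$. So we may assume that $E$ is spanned by a unit field $Z$, and that
\begin{equation}\label{nonzero}
Z\lambda\ne0 .
\end{equation}

Put $t=\la\xi,Z\ra/Z\lambda$. The flow identifies the phase space with $W\times\R$, so that $X_\lambda=-\partial_t$. On the sets $\pm t>0$ we have $\nu=\nu_\pm\otimes dt$, with Radon measures $\nu_\pm$ on $W$. We must show that $\sigma=\nu_+-\nu_-$ vanishes. Suppose that it does not.

Let $q$ be an admissible pair. Apply the relation $\int X_q\phi\,d\nu=0$ to $\phi=\phi_1(w)\phi_2(t/\varepsilon)$, where $w\in W$, and let $\varepsilon\to0$. We get
\begin{equation}\label{flux}
\{q,\la\xi,Z\ra\}\,\sigma=0 .
\end{equation}

A $\nu$-null set of pairs $(x,y)$ is $\sigma$-null. So is a null subset of the hypersurface $\{\la\xi,Z\ra=0\}\subset T^*M$. This has two consequences. A smooth function of $x$ that vanishes $\sigma$-almost everywhere does so to infinite order at $\sigma$-almost every point. A smooth function, polynomial in $\xi$, that vanishes $\sigma$-almost everywhere vanishes on all of $Z^\perp$ at $\sigma$-almost every $x$. Below we work at a point of $\supp\sigma$ outside the exceptional sets.
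\smallskip

{\bf 2.} {\it The field $Z$ is normal to a family of hyperplanes.} Define operators on $Z^\perp$ by $AX=\nabla_XZ$ and $T=\lambda-H$. The second one is invertible. Differentiating $HZ=\lambda Z$, we get
$$\nabla^3f(Z,X,Y)=\la TAX,Y\ra,\qquad X,Y\perp Z .$$
So $TA$ is symmetric. By (\ref{flux}) with $q=|\xi|^2$, the operator $A$ is skew. By (\ref{flux}) with $q=\la H\xi,\xi\ra$, we have for $\xi\perp Z$
$$0=2\la AH\xi,\xi\ra-\nabla^3f(Z,\xi,\xi)=\la TA\xi,\xi\ra .$$
Hence $A=0$, and by step 1 this holds to infinite order.

Let $c(s)$ be the integral curve of $Z$ through the chosen point $c(0)$. Let $e_i(s)$ be an orthonormal normal frame along it, parallel for the normal connection. In the coordinates $x=c(s)+\sum u_ie_i(s)$, the metric is $du^2+J^2ds^2$, where $J$ is affine in $u$.

The field $Z_1=J^{-1}\partial_s=\dot c(s)$ equals $Z$ on the curve. Up to terms vanishing to infinite order at $c(0)$, we have $\partial_{u_i}(Z-Z_1)=\la e_i,Z-Z_1\ra\nabla_ZZ$. By Gronwall's inequality, $Z$ and $Z_1$ have the same Taylor series at $c(0)$. From now on we compute with Taylor series at this point.
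\smallskip

{\bf 3.} {\it An algebra of series.} If a series $g$ does not depend on $s$, its Hessian is the direct sum of $\nabla_u^2g$ and the scalar
$$\mu_g=\nabla^2g(Z,Z)=\la\nabla_uJ,\nabla_u g\ra/J .$$
Let $\cal S$ be the set of series $g$ such that neither $g$ nor $\mu_g$ depends on $s$. Let $\cal J$ be the linear span of the affine functions $\partial_s^jJ(0,u)$, $j\geqslant0$.

A series $g(u)$ belongs to $\cal S$ if and only if there is a series $\mu(u)$ with $\la\nabla\ell,\nabla g\ra=\mu\ell$ for all $\ell\in\cal J$; in that case $\mu=\mu_g$. Since $J(0,u)$ is invertible, this is equivalent to $Rg=0$ for all the fields
$$R=\ell_1\nabla\ell_2-\ell_2\nabla\ell_1,\qquad\ell_1,\ell_2\in{\cal J}.$$
These are Killing fields in $u$, and $R{\cal J}\subset\cal J$. Applying $R$ to $\la\nabla\ell,\nabla g\ra=\mu_g\ell$, we get $R\mu_g=0$.

Therefore $\cal S$ is closed under smooth compositions, under gradient products, and under the maps
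$$g\mapsto{\rm tr}(\nabla^2g)^j=\mu_g^j+{\rm tr}(\nabla_u^2g)^j .$$
Eigenvalues of constant multiplicities are locally smooth functions of these traces. So $\cal S$ contains all derived functions as soon as it contains the generators.
\smallskip

{\bf 4.} {\it The generators belong to $\cal S$.} By (\ref{flux}) and step 1, $Zg$ vanishes to infinite order for each generator $g$. So its series does not depend on $s$.

If $g$ is a coordinate of the frame, then $\Delta g=\Delta_ug+\mu_g$ is locally a function of the coordinates. Hence $\mu_g$ does not depend on $s$.

Let $g$ be the tame generator, and suppose that $Z\mu_g\neq0$ at the chosen point. Then $\mu_g\ne0$ there, since almost every zero has infinite order. Also, $Z$ is an eigenvector of $\nabla^2g$ at this point, and $\nabla^3g(Z,Z,Z)=Z\mu_g\ne0$. By Lemma \ref{hess}(iii), the eigenvalue is simple for both $g$ and $g'$. By tameness, it extends to an admissible pair $(\mu,\mu')$, and $Z\mu=\nabla^3g(Z,Z,Z)\ne0$ at the point. Then (\ref{flux}) shows that $\sigma=0$ near a point of its support, which is impossible. So $Z\mu_g=0$ holds $\sigma$-almost everywhere, and hence to infinite order. Thus $g\in\cal S$.
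\smallskip

The function $\lambda$ is derived, so it belongs to $\cal S$. This contradicts (\ref{nonzero}). Hence $\sigma=0$.\qed

\noindent{\bf Key words:} minimal Laplacian, wave spectrum, equidistant partition, Laplacian algebra, determination of domains
\smallskip

\noindent{\bf MSC:} 35R30, 47B25, 58J53, 53C12.

\end{document}
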